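\documentclass[11pt]{article}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}{Problem}

\newcommand\eps{\varepsilon}
\newcommand\df{\mathsf{def}}
\newcommand\rg{\mathsf{range}}
\newcommand\sd{\mathbin{\triangle}}
\newcommand\norm[1]{\|#1\|}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\title{An Edge-Isoperimetric Stability Theorem for Hamming Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Lindsey, initial segments of the lexicographic order minimize the edge boundary in the Hamming graph $K_q^n$. For $q=2$, Ellis, Keller and Lifshitz showed that a set whose boundary exceeds the minimum by $k$ differs in $O(k)$ points from a minimizer of the same size. We settle the stability problem for every larger alphabet. For each $q\geq 3$ their statement is false: a set whose boundary exceeds the minimum by only $2(q-2)$ may differ from every minimizer of its size on a constant fraction of the graph. It becomes true once the size is allowed to change. Namely, every set whose boundary exceeds the minimum by $k$ differs in at most $C_qk$ points from a set attaining equality in Lindsey's theorem, where $C_q$ depends only on $q$.
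\end{abstract}

\section{Introduction}
The edge-isoperimetric inequality of Harper, Lindsey, Bernstein and Hart~\cite{Harper,Lindsey,Bernstein,Hart} gives the least number of edges leaving a set of $m$ vertices of the cube $\{0,1\}^n$. A stability theorem for this inequality says that a set that almost attains the bound is close to one that attains it. The Friedgut--Kalai--Naor theorem~\cite{FKN} is such a result for $m=2^{n-1}$, Ellis~\cite{Ellis} treated all powers of $2$, and Ellis, Keller and Lifshitz~\cite{EKL} treated every $m$, with an error that is optimal up to a constant factor. Keevash and Long~\cite{KeevashLong} and Keller and Lifshitz~\cite{KellerLifshitz} described sets that are further from the minimum.

This paper is about the same question over larger alphabets. Let $\Omega=\{0,\ldots,q-1\}$. The Hamming graph $K_q^n$ has vertex set $\Omega^n$, and two words are adjacent if they differ in exactly one coordinate. Its edge-isoperimetric problem was solved by Lindsey~\cite{Lindsey} in 1964; see~\cite{Clements,KKR,AhlswedeCai,DiskinSamotij} for further work. Much less is known about stability when $q\geq 3$. FKN-type theorems over $\Omega^n$, such as that of Alon, Dinur, Friedgut and Sudakov~\cite{ADFS}, apply at the multiples of $q^{n-1}$, where the spectral bound is tight. We know of no earlier result that covers all sizes.

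\subsection{The Isoperimetric Deficit}
For $A\subseteq\Omega^n$, let $e(A)$ be the number of edges inside $A$ and let $\partial A$ be the set of edges leaving $A$, so that $|\partial A|=(q-1)n|A|-2e(A)$. We identify $\Omega^n$ with $\{0,\ldots,q^n-1\}$ by base $q$ expansion, the first coordinate being the most significant digit. Let $s(j)$ be the digit sum of $j$, and set
\[
L_m=\{0,\ldots,m-1\},\qquad E(m)=e(L_m)=\sum_{j<m}s(j).
\]
Lindsey's theorem~\cite{Lindsey} states that $e(A)\leq E(|A|)$ for every $A\subseteq\Omega^n$. It is the only external result that our proofs use.

\begin{definition}
The deficit of $A\subseteq\Omega^n$ is $\df(A)=E(|A|)-e(A)=\frac12\left(|\partial A|-|\partial L_{|A|}|\right)$. We call $A$ extremal if $\df(A)=0$.
\end{definition}

\begin{problem}\label{problem:main}
How far can a set $A\subseteq\Omega^n$ be from the extremal sets, in terms of $\df(A)$ alone?
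\end{problem}

For the binary alphabet the answer is as follows.

\begin{thm}[Ellis--Keller--Lifshitz~\cite{EKL}]\label{thm:ekl}
There is a constant $C$ such that for every $A\subseteq\{0,1\}^n$ there is an extremal set $G$ with $|G|=|A|$ and $|A\sd G|\leq C\,\df(A)$.
\end{thm}

For $q=2$ the extremal sets are exactly the images of the segments $L_m$ under automorphisms. For $q\geq3$ there are others, such as the union of a row and a column in $\Omega^2$, and this changes the answer.

\subsection{Main Results}
Our main theorem answers Problem~\ref{problem:main} over every alphabet, with no restriction on the dimension, the size of the set or its deficit.

\begin{thm}\label{thm:main}
For every $q\geq 2$ there is a constant $C_q$ such that for all $n$ and all $A\subseteq\Omega^n$ there is an extremal set $G\subseteq\Omega^n$ with
\[
|A\sd G|\leq C_q\,\df(A).
\]
\end{thm}

The sizes of $G$ and $A$ may differ, although by at most $C_q\df(A)$. This cannot be avoided. For $q\geq 3$, Theorem~\ref{thm:ekl} fails even if $C\,\df(A)$ is replaced by an arbitrary function of $q$ and $\df(A)$.

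\begin{thm}\label{thm:unstable}
For all $q\geq3$ and $n\geq 4$ there is a set $A\subseteq\Omega^n$ with $\df(A)=q-2$ such that $|A\sd G|\geq q^{n-4}$ for every extremal set $G$ with $|G|=|A|$.
\end{thm}

\begin{remark}\label{rem:sharp}
The linear dependence in Theorem~\ref{thm:main} is optimal. For every $j$ there is a set of deficit $q^j$ that is at distance at least $q^j$ from every extremal set; see Section~\ref{sec:examples}.
\end{remark}

\begin{remark}
For $q=2$ an extremal set can be enlarged or shrunk one point at a time through extremal sets, so Theorem~\ref{thm:main} gives a new proof of Theorem~\ref{thm:ekl}. We make no attempt to optimize $C_q$, and we do not address the conjecture of~\cite{EKL} on the best constant for $q=2$.
\end{remark}

\subsection{Proof Overview}
From now on $q$ is fixed, and all constants, including those in $O(\cdot)$, depend only on $q$ unless stated otherwise. The \emph{influence} $I_i(A)$ is the number of edges of $\partial A$ in direction $i$. For $S\subseteq[n]$, a set is \emph{$S$-invariant} if membership in it does not depend on the coordinates in $S$. The central lemma says that in a set of small deficit, all coordinates of small influence can be discarded at once, at a cost that does not depend on their number.

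\begin{lemma}\label{lem:junta}
Let $A\subseteq\Omega^n$, $S\subseteq[n]$ and $\theta\geq\df(A)$. If $I_i(A)\leq\theta$ for all $i\in S$, then there is an $S$-invariant set $G$ with $|A\sd G|=O(\theta)$.
\end{lemma}

The proof of Theorem~\ref{thm:main} has three steps. The first concerns just $q$ numbers, the sizes of the slices of $A$ in one direction. If the deficit is small then these numbers are arithmetically rigid. For instance, if two of them differ by at least $q^\ell$, then one of the $q$ numbers is close to a multiple of $q^\ell$.

The second step reduces Lemma~\ref{lem:junta} to the first. We compress the coordinates of $S$ one at a time and watch the slice sizes in a single direction. They move in small steps, and rigidity prevents them from getting far from where they began.

The third step shows that the approximating set is extremal. This is automatic once $q^{|S|}$ is much larger than the error, so the task is to find many coordinates of small influence. We first do so when $|A|$ is close to a multiple of a large power of $q$. The general case uses this special case on a slice supplied by the first step.

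\paragraph{Earlier ideas.} Several techniques come from~\cite{EKL}: replacing slices by lexicographic segments to get a numerical problem, moving a set by a sequence of small alterations, and bootstrapping a coarse approximation into a linear one. Compression along a block of coordinates is classical; see~\cite{AhlswedeCai}. Fact~\ref{fact:formula} is a form of the Trollope--Delange formula~\cite{Delange}. Lemma~\ref{lem:junta} is related to the theorems of~\cite{KeevashLong,KellerLifshitz} that find an influential coordinate when $q=2$.

\section{Preliminaries}
A \emph{scale} is a number $w=q^\ell$ with $\ell\geq0$. We write $\norm{x}_w$ for the distance from $x$ to the nearest multiple of $w$, and $\beta_w(x)=r(w-r)/w$ where $r=x\bmod w$. Then $\frac12\norm{x}_w\leq\beta_w(x)\leq\min(\norm{x}_w,w/4)$. If $x,y\geq 0$ and $x+y\leq w$ then $\beta_w(x)+\beta_w(y)-\beta_w(x+y)=2xy/w$. As $\beta_w$ is even and periodic, it is therefore subadditive.

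Let $b_n(m)=(q-1)nm-2E(m)$ be the least boundary of $m$ points in $\Omega^n$. The deficit of a set is unchanged by appending constant coordinates, and also by taking the complement, since $b_n(m)=b_n(q^n-m)$.

\begin{fact}\label{fact:formula}
For $0\leq m\leq q^n$ we have $b_n(m)=\beta_{q^n}(m)+(q-1)\sum_{k=1}^n\beta_{q^k}(m)$. In particular, $b_n(m)\leq q^{n+1}$.
\end{fact}
\begin{proof}
Sum the identity $s(j)=j-(q-1)\sum_{k=1}^n\lfloor j/q^k\rfloor$ over $j<m$, and use $2\sum_{j<m}\lfloor j/w\rfloor=m^2/w-m+\beta_w(m)$.
\end{proof}

Applying subadditivity to the terms in Fact~\ref{fact:formula}, we get
\begin{equation}\label{eq:super}
E(x+y)-E(x)-E(y)\geq xy/q^{k-1}\qquad\text{whenever }x+y\leq q^k.
\end{equation}
A \emph{subcube} is a set obtained by fixing some coordinates. A point outside a subcube has at most one neighbor in it. Thus, if $|X|\leq q^k$ and exactly $y$ points of $X$ lie outside some subcube, then
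\begin{equation}\label{eq:subcube}
\df(X)\geq E(|X|)-E(|X|-y)-E(y)-y\geq y\left(\frac{|X|-y}{q^{k-1}}-1\right).
\end{equation}

\begin{definition}\label{def:compress}
Let $A\subseteq\Omega^n$ and $S\subseteq[n]$. The $S$-sections of $A$ are the sets $A_y=\{p\in\Omega^S:(y,p)\in A\}$ for $y\in\Omega^{[n]\setminus S}$. The compression $\mathsf{C}_SA$ is obtained by replacing each $A_y$ by $L_{|A_y|}$. For $0\leq t<q^{|S|}$, the level set $U_t$ is $\{y:|A_y|>t\}$. The diagram of $A$ is $Y=\{(z,t):z<|U_t|\}\subseteq\Omega^{[n]\setminus S}\times\Omega^S$.
\end{definition}

Counting edges inside sections and between adjacent sections gives
\begin{equation}\label{eq:sections}
\df(A)=\df(\mathsf{C}_SA)+\sum_y\df(A_y)+\sum_{y\sim y'}\left(\min(|A_y|,|A_{y'}|)-|A_y\cap A_{y'}|\right),
\end{equation}
and also $I_i(\mathsf{C}_SA)\leq I_i(A)$ for $i\notin S$. In particular, sections of extremal sets are extremal. The level sets are nested, they are the $([n]\setminus S)$-sections of $\mathsf{C}_SA$, and $Y$ is the corresponding compression. Hence
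\begin{equation}\label{eq:levels}
\df(\mathsf{C}_SA)=\sum_t\df(U_t)+\df(Y),\qquad e(Y)=\sum_t\left(E(|U_t|)+s(t)|U_t|\right).
\end{equation}
We also note that $\df(U\times\Omega^\ell)=q^\ell\df(U)$, because $E(q^\ell u)=q^\ell E(u)+uE(q^\ell)$.

\begin{definition}
A profile is a tuple $a=(a_j)_{j\in\Omega}$ of nonnegative integers. We set $\rg(a)=\max_ja_j-\min_ja_j$, and let $\Delta(a)$ be the deficit of $\bigcup_j\{j\}\times L_{a_j}$. The slices of $A$ in direction $i$ are its $([n]\setminus\{i\})$-sections, and their sizes form the profile of $A$ in direction $i$.
\end{definition}

If $A_0,\ldots,A_{q-1}$ are these slices then $I_i(A)=\sum_{j<j'}|A_j\sd A_{j'}|$. So by~\eqref{eq:sections}, their profile $a$ satisfies
\begin{equation}\label{eq:range}
\Delta(a)\leq\df(A),\qquad \rg(a)\leq I_i(A)\leq\tfrac12q^2\,\rg(a)+2\df(A).
\end{equation}
Equation~\eqref{eq:sections} also shows that the slices of an extremal set form a chain under inclusion. We will often use the trivial bound $I_i(A)\leq(q-1)|A\sd G|$, valid when $G$ is $\{i\}$-invariant.

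\begin{claim}\label{claim:dense}
If a nonempty extremal set $U$ has $d$ non-constant coordinates, then $|U|>q^{d-1}$.
\end{claim}
\begin{proof}
This is clear for $d\leq1$. For $d\geq 2$, let $U_0$ be the largest slice in a non-constant direction. It is extremal and contains the other slices, so it has $d-1$ non-constant coordinates, and $|U_0|>q^{d-2}$ by induction. If $|U|\leq q^{d-1}$, then~\eqref{eq:subcube} with $k=d-1$ gives $\df(U)>0$, a contradiction.
\end{proof}

\section{Proof of Main Results}
\subsection{Rigidity of Profiles}
Fix a profile $a$ with sum $m$ and a scale $w$, and write $a_j=wc_j+r_j$ with $0\leq r_j<w$. For $0\leq t<w$ let $a^{(t)}_j=c_j+1_{r_j>t}$. The next claim is a computation, which we defer to Appendix~\ref{sec:apx}.

\begin{claim}\label{claim:rounding}
In this notation, the following hold.
\begin{enumerate}
\item $\Delta(a)\geq\sum_t\Delta(a^{(t)})$.
\item If $q\nmid\sum_jc_j$, then $\Delta(a)\geq\min_j\norm{a_j}_w$.
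\item $2\Delta(a)\geq\sum_{j<j'}\beta_w(a_j-a_{j'})-(q-1)\beta_w(m)$.
\end{enumerate}
\end{claim}

We draw three conclusions from it. The first is the one that we use most.

\begin{lemma}\label{lem:pinned}
If the numbers $\lfloor a_j/w\rfloor$ are not all equal, and in particular if $\rg(a)\geq w$, then $\norm{a_j}_w\leq\Delta(a)$ for some $j$.
\end{lemma}
\begin{proof}
We use induction on $\max_ja_j$, for all scales at once. Let $\delta=\min_j\norm{a_j}_w$. We may assume that $\delta>0$, and by the second item of Claim~\ref{claim:rounding} that $q\mid\sum_jc_j$. Let $c^+=(c_j+1)_j$. We have $a^{(t)}=c^+$ for $t<\delta$ and $a^{(t)}=c$ for $t\geq w-\delta$. By the first item, it suffices to show that one of the integers $\Delta(c),\Delta(c^+)$ is positive.

Suppose that both vanish. The third item, applied to $c$ at scale $q$, shows that all $c_j$ are congruent modulo $q$. They are not all equal, so $\rg(c)=\rg(c^+)\geq q$. As $w\geq 2$, $\max_jc_j\geq1$ and all $r_j\geq1$, the entries of $c$ and $c^+$ are smaller than $\max_ja_j$. By induction, some entry of $c$ and some entry of $c^+$ are divisible by $q$. This contradicts the congruence.
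\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $w\geq q$ and $\eta=\Delta(a)+\norm{m}_w$. Then either $\rg(a)=O(\eta)$, or $\norm{a_j}_w=O(\eta)$ for all $j$. In both cases, $\norm{a_j}_{w/q}=O(\eta)$ for all $j$.
\end{lemma}
\begin{proof}
The third item of Claim~\ref{claim:rounding} gives $\norm{a_j-a_{j'}}_w\leq2q\eta$ for all $j,j'$. So the second alternative holds as soon as one entry satisfies $\norm{a_j}_w=O(\eta)$. If the $c_j$ are not all equal, Lemma~\ref{lem:pinned} gives such an entry. Otherwise $\rg(a)<w$, so either $\rg(a)\leq2q\eta$ or $\rg(a)\geq w-2q\eta$, and in the latter case $\min_jr_j\leq2q\eta$. Finally, under the first alternative every entry is within $O(\eta)$ of $m/q$, and $\norm{m/q}_{w/q}\leq\eta$.
\end{proof}

The last conclusion is that at every scale, the range of a profile of small deficit and given sum must avoid a whole interval.

\begin{lemma}\label{lem:barrier}
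There is a constant $\eps_1\in(0,1/4)$ such that for every $m$ and every scale $w$ there is $\rho\in[\frac32w,2w]$ with the following property. Every profile $a$ with sum $m$ and $|\rg(a)-\rho|\leq\eps_1w$ has $\Delta(a)>\eps_1w$.
\end{lemma}
\begin{proof}
Let $\eta>0$ be a small constant and $\eps_1=\eta^2$; the implied constants below do not depend on $\eta$. Suppose that $a$ has sum $m$, that $\Delta(a)\leq\eta^2w$, and that $\rg(a)=(\frac32+x)w$ with $0\leq x\leq3\eta$. View the numbers $a_j/w$ as points of the circle $\mathbb{R}/\mathbb{Z}$. A largest and a smallest entry cut the circle into arcs of lengths $\frac12\pm x\geq\frac14$. Consider one of the other $q-2$ entries, lying on an arc of length $\lambda$ at distance $d_j\leq\lambda/2$ from the nearer end. Its pairs with the two ends contribute
\[
d_j(1-d_j)+(\lambda-d_j)(1-\lambda+d_j)=\lambda(1-\lambda)+2d_j(\lambda-d_j)\geq\tfrac14-x^2+\tfrac14d_j
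\]
to $\frac1w\sum_{j<j'}\beta_w(a_j-a_{j'})$. The pair of ends contributes $\frac14-x^2$. Since $\beta_w(m)\leq w/4$, the third item of Claim~\ref{claim:rounding} shows that all $d_j$, and all distances between the other entries, are $O(\eta^2)$. Hence the other entries are all near the same end.

Thus modulo $1$ and up to errors $O(\eta^2)$, some $q-1$ of the points equal a number $y$, and the last one equals $y\pm(\frac32+x)$. By Lemma~\ref{lem:pinned}, one of these two values is $O(\eta^2)$ modulo $1$. Summing the entries, we get
\[
m/w\equiv\pm(\tfrac32+x)+O(\eta^2)\qquad\text{or}\qquad m/w\equiv\pm(q-1)(\tfrac32+x)+O(\eta^2)\pmod 1.
\]
For given $m$ and $w$, this confines $x$ to $O(1)$ intervals of length $O(\eta^2)$. If $\eta$ is small enough, some $x_0\in[\eta,2\eta]$ is at distance more than $\eta^2$ from all of them, and we take $\rho=(\frac32+x_0)w$.
\end{proof}

\subsection{The Dimension Reduction Argument}
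We now pass from a single direction to an arbitrary set of directions.

\begin{proof}[Proof of Lemma~\ref{lem:junta}]
If $\theta<1$ or $S=\emptyset$ we may take $G=A$, so assume that $\theta\geq1$ and $S=[\ell]$ with $\ell\geq1$. Let $A^0=A$ and $A^k=\mathsf{C}_{[k]}A$ for $1\leq k\leq\ell$. All of these sets have size $|A|$ and deficit at most $\theta$.

Consider a $[k]$-section of $A^{k-1}$. Its slices in direction $k$ are initial segments; let $L_{a}$ be the smallest and $L_{a'}$ the largest. Both this section and the corresponding section of $A^k$ lie between $L_a\times\Omega=L_{qa}$ and $L_{a'}\times\Omega=L_{qa'}$, so they differ in at most $q(a'-a)$ points. Summing over the sections gives
\[
|A^k\sd A^{k-1}|\leq qI_k(A^{k-1})\leq qI_k(A)\leq q\theta.
\]

Let $R_k$ be the range of the profile of $A^k$ in direction $1$. Then $R_0\leq\theta$ and $|R_k-R_{k-1}|\leq q\theta$. Let $w=O(\theta)$ be the least scale with $\eps_1w>q\theta$, and take $\rho$ from Lemma~\ref{lem:barrier}. No $R_k$ lies in $[\rho-\eps_1w,\rho+\eps_1w]$. The sequence starts below this interval and its steps are too short to jump over it, so $R_\ell\leq2w$.

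On the other hand, let $v=q^\ell$ and let $a_y$ be the sizes of the $S$-sections of $A$. The first and last slices of $L_{a_y}\subseteq\Omega^\ell$ in direction $1$ differ in size by $\min(a_y,v/q,v-a_y)\geq\frac1q\min(a_y,v-a_y)$. Hence $\sum_y\min(a_y,v-a_y)\leq qR_\ell=O(\theta)$, and we obtain $G$ by rounding each section to $\emptyset$ or $\Omega^S$.
\end{proof}

\subsection{Bootstrapping}
The next lemma shows that a sufficiently good invariant approximation is extremal, and that its error is essentially one-sided.

\begin{lemma}\label{lem:bootstrap}
Let $G$ be $S$-invariant and $v=q^{|S|}$. Let $X=A\setminus G$ and $H=G\setminus A$ have sizes $x$ and $h$, and suppose that $x+h+\df(A)\leq v/q^2$. Then $G$ is extremal,
\begin{equation}\label{eq:onesided}
\min(x,h)+\df(X)+\df(H)\leq\df(A),
\end{equation}
and $x+h\leq\norm{\,|A|\,}_v+2\df(A)$.
\end{lemma}
\begin{proof}
Let $\ell=|S|$. We may assume that $\ell\geq2$, as otherwise $x=h=\df(A)=0$. Write $G=U\times\Omega^S$. The level set $U_t$ of $A$ equals $U$ for $x\leq t<v-h$. There are more than $\df(A)$ such $t$, so~\eqref{eq:levels} gives $\df(U)=0$, and $G$ is extremal.

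By taking complements we may assume that $x\geq h$. Let $g=|G|$; if $g=0$ then $X=A$ and there is nothing to prove. Apply Lindsey's theorem to $G$ with one point added or removed. It shows that a point outside $G$ has at most $s(g)$ neighbors in $G$, and that a point of $G$ has at least $s(g-1)$. Therefore
\[
e(A)\leq E(g)-hs(g-1)+e(H)+xs(g)+e(X).
\]
Since $v\mid g$, we have $E(|A|)=E(g)+(x-h)s(g)+E(x-h)$ and $s(g-1)-s(g)\geq(q-1)\ell-1$. It follows that
\[
\df(A)\geq h\left((q-1)\ell-1\right)-\left(E(x)-E(x-h)+E(h)\right)+\df(X)+\df(H).
\]
For $j<q^{\ell-2}$ we have $s(j)=(q-1)(\ell-2)-s(q^{\ell-2}-1-j)$, and by~\eqref{eq:super} the sum of $s$ over any $h$ consecutive integers is at least $E(h)$. Thus $E(x)-E(x-h)\leq h(q-1)(\ell-2)-E(h)$. The first two terms in the last display therefore add up to at least $(2q-3)h\geq h$, which proves~\eqref{eq:onesided}. Finally, $x-h=\norm{\,|A|\,}_v$.
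\end{proof}

This is enough to handle sets whose size is close to a multiple of a large scale.

\begin{lemma}\label{lem:peak}
There is a constant $\eps\in(0,\frac1{8q})$ such that the following holds. Let $A\subseteq\Omega^n$ and $v=q^\ell\leq q^n$, and suppose that $\eta=\df(A)+\norm{\,|A|\,}_v$ is at most $\eps v$. Then there are a set $S$ of $\ell$ coordinates and an $S$-invariant extremal set $G$ such that $|A\sd G|\leq2\eta$ and~\eqref{eq:onesided} holds.
\end{lemma}
\begin{proof}
If $\ell=0$ then $A$ is extremal, so assume that $\ell\geq1$. Let $J=\{i:I_i(A)>C_1\eta\}$, where $C_1$ is a large constant and $\eps$ is small in terms of $C_1$. For $J'\subseteq J$ and $y\in\Omega^{J'}$, let $a_y$ be the number of points of $A$ that agree with $y$ on $J'$. We prove by induction on $|J'|$ that
\begin{equation}\label{eq:aligned}
\sum_{y\in\Omega^{J'}}\norm{a_y}_v\leq2\eta.
\end{equation}
The implied constants in the induction do not depend on $C_1$, $\eps$ or $J'$.

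The case $J'=\emptyset$ is clear. Otherwise, for any $i\in J'$, the lines of the array $(a_y)$ in direction $i$ are the profiles of the sections of $A$ indexed by $\Omega^{J'\setminus\{i\}}$. Their deficits add up to at most $\eta$ by~\eqref{eq:sections}, and their sums satisfy~\eqref{eq:aligned} by induction. Let $z_y$ be a multiple of $v/q$ nearest to $a_y$. Lemma~\ref{lem:dichotomy} gives $\sum_y|a_y-z_y|=O(\eta)$. As $\eps$ is small, it also shows that on every line, in every direction of $J'$, the array $z$ is either constant or divisible by $v$.

Suppose that some $z_y$ is not divisible by $v$. Then $z$ is constant on all lines through $y$, and repeating this argument shows that $z$ is constant. By~\eqref{eq:range} we get $I_i(A)=O(\eta)$ for $i\in J'$, which is impossible for large $C_1$. Hence all $z_y$ are multiples of $v$. Consider the sets $\bigcup_y\{y\}\times L_{a_y}$ and $\bigcup_y\{y\}\times L_{z_y}$ inside $\Omega^{J'}\times\Omega^n$. The first has deficit at most $\df(A)$, the second is invariant in the last $\ell$ coordinates, and their distance is $\sum_y\norm{a_y}_v=O(\eta)$. Lemma~\ref{lem:bootstrap} improves this bound to $2\eta$, which completes the induction.

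Next we show that $|J|\leq n-\ell$. Otherwise, take $J'\subseteq J$ of size $n-\ell+1$. Then $a_y\leq v/q$ for all $y$, so~\eqref{eq:aligned} says that $|A|\leq2\eta$. All influences are then at most $2q\eta$, contradicting $J\neq\emptyset$.

We may therefore choose a set $S$ of $\ell$ coordinates outside $J$. Lemma~\ref{lem:junta} gives an $S$-invariant set $G$ with $|A\sd G|=O(C_1\eta)$, and Lemma~\ref{lem:bootstrap} finishes the proof.
\end{proof}

\subsection{Counting Coordinates of Small Influence}
We first count the coordinates whose influence is small compared with the size of the set.

\begin{lemma}\label{lem:sparse}
For every $\gamma\in(0,1)$ there are $\delta,D>0$, depending only on $q$ and $\gamma$, such that the following holds. If $X\subseteq\Omega^n$ is nonempty and $\df(X)\leq\delta|X|$, then $I_i(X)<\gamma|X|$ for at least $\log_q|X|-D$ coordinates $i$.
\end{lemma}
\begin{proof}
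Let $x=|X|$, which we may assume to be large in terms of $q$ and $\gamma$, and let $q^{k-1}<x\leq q^k$. Set $\eta=\min(\eps/2,\gamma/(4q))$ and $\lambda=\eta/8$, and let $\delta$ be sufficiently small.

Suppose first that $x\leq(1+\eta)q^{k-1}$. By Lemma~\ref{lem:peak}, $X$ is within $4\eta x$ of a set that is invariant in $k-1$ coordinates. These coordinates have influence at most $4(q-1)\eta x<\gamma x$, and we are done.

Now let $x>(1+\eta)q^{k-1}$. Relabel the symbols so that $0$ is a most frequent one in every coordinate. Call a coordinate \emph{light} if it is nonzero on at most $\lambda x$ points of $X$, and \emph{heavy} otherwise. We claim that at most $\lambda x$ points of $X$ are nonzero in some light coordinate. If not, then by fixing light coordinates to $0$ one at a time we reach a subcube that misses $y\in(\lambda x,2\lambda x]$ points of $X$. By~\eqref{eq:subcube},
\[
\df(X)\geq y\left((1-2\lambda)(1+\eta)-1\right)\geq\lambda\eta x/2>\delta x,
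\]
a contradiction. So at least $x/2$ points of $X$ agree on all light coordinates, and there are at least $\log_q(x/2)$ heavy coordinates.

It remains to show that fewer than $K=\lfloor4q^4/\gamma\rfloor+1$ heavy coordinates have influence at least $\gamma x$. Suppose that $J$ is a set of $K$ such coordinates. By~\eqref{eq:range}, the profile of $X$ in each of them has range at least $\gamma x/q^2$. Let $\kappa=\frac14\min(\lambda,\gamma/q^2)$, and let $w$ be the largest scale with $q^Kw\leq\kappa x$. Consider the $w$ level sets of $\mathsf{C}_{[n]\setminus J}X$ with respect to the last $\log_qw$ coordinates outside $J$. As $\delta x<w$, one of them, say $U$, is extremal by~\eqref{eq:levels}.

For each $y\in\Omega^J$, the number of points of $U$ that agree with $y$ is within $1$ of the corresponding number for $X$ divided by $w$. These errors add up to at most $q^K\leq\kappa x/w$. Hence $|U|\leq2x/w$, and every $i\in J$ is non-constant on $U$ and has $I_i(U)\geq\gamma x/(2q^2w)$. Let $d$ be the number of non-constant coordinates of $U$. Fact~\ref{fact:formula} and Claim~\ref{claim:dense} give
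\[
K\cdot\frac{\gamma x}{2q^2w}\leq b_d(|U|)\leq q^{d+1}\leq q^2|U|\leq\frac{2q^2x}{w},
\]
which contradicts the choice of $K$.
\end{proof}

We now fix the remaining constants. Let $B=2q^3$ and $M=B/\eps$, and choose integers $N<N'$ such that
\begin{equation}\label{eq:constants}
\tfrac12\eps q^{N}\geq3B,\qquad\tfrac12\eps q^{N'}\geq q^N+3B.
\end{equation}
Any coordinate whose influence is well above the deficit yields an approximation, with error comparable to that influence.

\begin{claim}\label{claim:slice}
Suppose that $R=I_i(A)>M\df(A)$. Then there are a set $S$ of coordinates, with $w=q^{|S|}$ satisfying $R/q^3\leq w\leq\min(R,|A|)$, and an $S$-invariant extremal set $G_0$ with $|A\sd G_0|\leq2R\leq Bw$.
\end{claim}
\begin{proof}
By~\eqref{eq:range}, the profile of $A$ in direction $i$ has range between $R/q^2$ and $R$. Let $w$ be the largest scale not exceeding this range. By Lemma~\ref{lem:pinned}, some slice $A_j$ has $\norm{\,|A_j|\,}_w\leq\df(A)$. Since $\df(A_j)\leq\df(A)$ and $2\df(A)\leq\eps w$, Lemma~\ref{lem:peak} gives an extremal set $F$, invariant in $\log_qw$ coordinates, with $|A_j\sd F|\leq4\df(A)$. Let $G_0$ be the set all of whose slices in direction $i$ equal $F$. It is extremal, and $|A\sd G_0|\leq I_i(A)+4q\,\df(A)\leq2R$.
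\end{proof}

Claim~\ref{claim:slice} proves Theorem~\ref{thm:main} if some influence is a large but bounded multiple of the deficit. If there is no such influence, then the influences have a gap, and this is the subject of the next lemma.

\begin{lemma}\label{lem:gap}
There is a constant $K_0>M$ such that the following holds. Let $A\subseteq\Omega^n$ have size $m\leq q^{n-N'}$ and deficit $\varphi\geq1$, and suppose that some coordinate $i^*$ has influence $R\geq K_0\varphi$. Then $I_i(A)<R$ for at least $\log_qR-O(1)$ coordinates $i$.
\end{lemma}
\begin{proof}
Take $S$, $w$ and $G_0$ from Claim~\ref{claim:slice}, applied to $i^*$. We choose $K_0$ last, so we may assume that $\varphi/w$ is smaller than any given constant. In particular, $w$ is large.

\paragraph{Case 1: $\norm{m}_V\leq\eps V/2$ for some $V\in\{q^Nw,q^{N'}w\}$.}
Note that $2R<V\leq q^n$. Lemma~\ref{lem:peak} gives an extremal set $G$, invariant in $\log_qV$ coordinates, such that $X=A\setminus G$ and $H=G\setminus A$ have sizes $x,h$ with $x+h\leq V/(4q)$ and satisfy~\eqref{eq:onesided}. Taking complements does not change influences, so we may assume that $h\leq\varphi$. Also $\df(X)\leq\varphi$. We show that every coordinate $i$ with $I_i(A)\geq R$ has influence comparable to $x$ on $X$.

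Suppose that $G$ depends on coordinate $i$. The slices of $G$ in this direction form a chain, so their sizes $g_j$ are not all equal, and they are multiples of $V$. The profile of $A$ is $(g_j+x_j-h_j)_j$, where $(x_j)$ and $(h_j)$ are the profiles of $X$ and $H$. Its range is at least $V/2$, and in particular $i\neq i^*$. Lemma~\ref{lem:pinned} at scale $V/q$ gives $|x_j-h_j|\leq\varphi$ for some $j$, and so $x_j\leq2\varphi$. Therefore $I_i(X)\geq x/q-2\varphi$.

Suppose that $G$ does not depend on coordinate $i$, and that $I_i(A)\geq R$. Then $I_i(X)=I_i(A)-I_i(H)\geq R-q\varphi\geq R/2$. This applies to $i^*$, so $R/(2q)\leq x\leq V\leq q^{N'}R$.

In both situations $I_i(X)\geq\gamma x$, where $\gamma=\frac12q^{-N'}$. Lemma~\ref{lem:sparse} applies to $X$, and it gives $\log_qR-O(1)$ coordinates with $I_i(X)<\gamma x$. All of them have $I_i(A)<R$.

\paragraph{Case 2: $\norm{m}_V>\eps V/2$ for both values of $V$.}
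Let $\ell=|S|$ and $u=|G_0|/w$. Since $|m-uw|\leq Bw$, it follows from~\eqref{eq:constants} that
\begin{equation}\label{eq:digits}
\norm{u}_{q^N}>2B,\qquad\norm{u}_{q^{N'}}>q^N+2B.
\end{equation}
Let $u_0\geq\cdots\geq u_{w-1}$ be the sizes of the level sets of $A$ with respect to $S$, and let $Y=\{(z,t):z<u_t\}$ be the diagram. Then $\df(Y)\leq\varphi$, the number $z$ has $n-\ell\geq N'$ digits, and
\begin{equation}\label{eq:l1}
\sum_t|u_t-u|\leq|A\sd G_0|\leq Bw.
\end{equation}
Call $t$ \emph{typical} if $|u_t-u|\leq2B$. At least $w/2$ values of $t$ are typical. Our goal is the tail bound
\begin{equation}\label{eq:tail}
\sum_t\left(|u_t-u|-T\right)_+\leq8q^2\varphi,\qquad\text{where }T=2q^N+Bq^{N'}.
\end{equation}
We will use the following observation. The segment $L_a$ is invariant in the digit of place value $q^k$ if $q^{k+1}\mid a$, and otherwise its first slice in that direction is strictly larger than its last slice.

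Slice $Y$ along the digit of $z$ of place value $q^{N-1}$. By~\eqref{eq:digits}, $q^N\nmid u_t$ for typical $t$, so this profile has range at least $w/2$. By Lemma~\ref{lem:pinned}, some slice $Z$ has $\norm{\,|Z|\,}_{w/q}\leq\varphi$. By Lemma~\ref{lem:peak}, there are $\ell-1$ coordinates of influence at most $4q\varphi$ on $Z$; call them \emph{weak}.

We have $Z=\{(z',t):z'<u'_t\}$, where $(u'_t)$ is non-increasing and $|qu'_t-u_t|\leq q^N$. By~\eqref{eq:digits}, $q^{N'-1}\nmid u'_t$ for typical $t$. So every digit of $z'$ of place value at least $q^{N'-2}$ has influence at least $w/2$ on $Z$, and is not weak. It follows that at least $\ell-N'+1$ digits of $t$ are weak. One of them has a place value $w'$ with $w/q^{N'}\leq w'\leq w/q$.

For $t<w'$, the levels $t$ and $t+w'$ differ only in this weak digit. Hence
\[
\sum_{t<w'}(u'_t-u'_{w'})\leq\sum_{t<w'}(u'_t-u'_{t+w'})\leq4q\varphi.
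\]
By monotonicity and~\eqref{eq:l1}, $u_{w'}\leq u+Bq^{N'}$. Thus $(u_t-u-T)_+$ vanishes for $t\geq w'$, and is at most $q(u'_t-u'_{w'})$ for $t<w'$. This gives $\sum_t(u_t-u-T)_+\leq4q^2\varphi$. In the same way, comparing each $t\geq w-w'$ with $t-w'$ and using $u_{w-w'-1}\geq u-Bq^{N'}$, we get $\sum_t(u-u_t-T)_+\leq4q^2\varphi$. This proves~\eqref{eq:tail}.

Now list the $S$-sections of $A$ in non-increasing order of size, so that the section in position $z=0,1,\ldots$ has size $|\{t:u_t>z\}|$. Call the at most $2T$ sections in positions $u-T\leq z<u+T$ \emph{central}. The left side of~\eqref{eq:tail} counts the points missing from the earlier sections together with the points present in the later ones. So for each $i\in S$, the non-central sections contribute at most $8q^3\varphi\leq R/2$ to $I_i(A)$. By Fact~\ref{fact:formula} and~\eqref{eq:sections}, the central sections contribute at most $2Tqw+2\varphi=O(R)$ to the whole sum $\sum_{i\in S}I_i(A)$. Hence only $O(1)$ coordinates of $S$ have influence at least $R$. Since $|S|\geq\log_qR-3$, the lemma follows.
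\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\varphi=\df(A)$, and assume that $\varphi\geq1$. By appending $N'$ zero coordinates we may assume that $|A|\leq q^{n-N'}$. This is harmless: intersecting an extremal set with the original cube keeps it extremal and does not increase its distance from $A$.

Let $\theta=K_0\varphi$ and $S=\{i:I_i(A)\leq\theta\}$. Lemma~\ref{lem:junta} gives an $S$-invariant set $G$ with $|A\sd G|=O(\varphi)$. If $S=[n]$, then $G$ is $\emptyset$ or $\Omega^n$ and we are done. Otherwise, let $R>\theta$ be the least influence of a coordinate outside $S$. The coordinates of influence less than $R$ are exactly those of $S$, so Lemma~\ref{lem:gap} gives $R=O(q^{|S|})$.

If $|A\sd G|+\varphi\leq q^{|S|-2}$, then $G$ is extremal by Lemma~\ref{lem:bootstrap}. If not, then $q^{|S|}=O(\varphi)$ and hence $R=O(\varphi)$. In that case Claim~\ref{claim:slice} gives an extremal set $G_0$ with $|A\sd G_0|\leq2R=O(\varphi)$.\qed

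\subsection{Proof of Theorem~\ref{thm:unstable}}\label{sec:examples}
Let $U=\{y\in\Omega^2:y_1=0\text{ or }y_2=0\}$. It has $2q-1$ points and $q(q-1)=E(2q-1)$ edges, so $F=U\times\Omega^{n-2}$ is extremal. Every point $p\notin F$ has exactly two neighbors in $F$, while $s(|F|)=s(2q-1)=q$. Thus
\[
\df(F\cup\{p\})=q-2>0\qquad\text{for every }p\notin F.
\]
Let $A$ be any of the sets $F\cup\{p\}$. Suppose that $G$ is extremal, $|G|=|A|$ and $|A\sd G|<q^{n-4}$. Then $|G\sd F|\leq q^{n-4}$, so Lemma~\ref{lem:bootstrap} applies to $G$ and the invariant set $F$. It shows that one of them contains the other. Hence $G=F\cup\{p'\}$ for some $p'\notin F$, and this set is not extremal.\qed

\medskip
The same argument verifies Remark~\ref{rem:sharp}. Let $A=F\cup F'$, where $F$ and $F'$ are subcubes of dimensions $j+3$ and $j$ at Hamming distance at least $2$. Then $\df(A)=q^j$. Suppose that $G$ is extremal and $|A\sd G|<q^j$. Then $G$ meets $F'$, so $G\supseteq F$ by Lemma~\ref{lem:bootstrap}. Let $x=|G\setminus F|$. Each of these $x$ points has at most one neighbor in $F$, and one of them has none. So $e(G)<E(|F|)+E(x)+x=E(|G|)$, a contradiction.

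\section{Discussion and Open Problems}
Theorem~\ref{thm:main} is optimal for each fixed alphabet up to the value of $C_q$. Our constant grows quickly with $q$, mainly because we count coordinates up to an additive constant and then exponentiate. We have no example in which $C_q$ must grow, and it would be interesting to know whether an absolute constant suffices.

Lindsey's theorem also holds for products of cliques of different sizes, and the local--global principle of Ahlswede and Cai~\cite{AhlswedeCai} gives exact inequalities for the powers of several other graphs. We have not proved stability in these settings. Our arguments rely on the base $q$ arithmetic of Claim~\ref{claim:rounding}, and the first thing to find would be a substitute for it.

\appendix
\section{Deferred Proofs}\label{sec:apx}
\subsection{Proof of Claim~\ref{claim:rounding}}
The claim is trivial for $w=1$, so let $w=q^\ell$ with $\ell\geq1$. Set $u=\sum_jc_j$ and $k_t=|\{j:r_j>t\}|$. The set $\bigcup_j\{j\}\times L_{a_j}$ is already compressed in its last $\ell$ coordinates. Its level sets there have deficits $\Delta(a^{(t)})$ and sizes $u+k_t$. The level sets of $L_m$ are initial segments of sizes $u+k^*_t$, where the integers $k_t^*\in[0,q]$ take at most two consecutive values and $\sum_tk^*_t=\sum_tk_t$. By~\eqref{eq:levels},
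\[
\Delta(a)=\sum_t\Delta(a^{(t)})+\sum_t\left(E(u+k^*_t)-E(u+k_t)+s(t)(k^*_t-k_t)\right).
\]
The same identity holds for the profile $r=(r_j)$, with $u=0$ and the same $k_t,k^*_t$. Its first sum vanishes, since the rounded profiles of $r$ describe cliques and $E(k)=\binom k2$ for $k\leq q$. Subtracting, we get
\begin{equation}\label{eq:identity}
\Delta(a)=\sum_t\Delta(a^{(t)})+\Delta(r)+\sum_t\left(f(k^*_t)-f(k_t)\right),\qquad f(k)=E(u+k)-\binom k2.
\end{equation}

For $0\leq k<q$ we have $f(k+1)-f(k)=s(u+k)-k$. If $q\mid u$, then $f$ is affine on $\{0,\ldots,q\}$ and the last sum in~\eqref{eq:identity} is zero. Otherwise, let $p\in\{1,\ldots,q-1\}$ satisfy $q\mid u+p$. The increments of $f$ are constant except for a drop by some $d\geq1$ at $p$, so $f(k)+\frac d2|k-p|$ is affine. All $k^*_t$ lie weakly on one side of $p$, and therefore the last sum equals
\[
\frac d2\left(\sum_t|k_t-p|-\Big|\sum_t(k_t-p)\Big|\right)=d\cdot\min\left(\sum_t(k_t-p)_+,\ \sum_t(p-k_t)_+\right).
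\]
Let $\delta=\min_j\norm{a_j}_w$. We have $k_t=q$ for $t<\delta$ and $k_t=0$ for $t\geq w-\delta$, so this quantity is at least $\delta$. All three terms in~\eqref{eq:identity} are thus nonnegative, and the first two items follow.

For the third item, it now suffices to bound $\Delta(r)$ from below. In terms of boundaries,
\[
2\Delta(r)=\sum_jb_\ell(r_j)+\sum_{j<j'}|r_j-r_{j'}|-b_{\ell+1}\Big(\sum_jr_j\Big).
\]
Expand this by Fact~\ref{fact:formula}, and discard the scales below $w$ using subadditivity. We obtain
\[
2\Delta(r)\geq q\sum_j\beta_w(r_j)-q\beta_{qw}\Big(\sum_jr_j\Big)+\sum_{j<j'}|r_j-r_{j'}|-(q-1)\beta_w(m).
\]
The first two terms add up to $-\frac1w\left(q\sum_jr_j^2-(\sum_jr_j)^2\right)=-\frac1w\sum_{j<j'}(r_j-r_{j'})^2$. Finally, $|r_j-r_{j'}|-(r_j-r_{j'})^2/w=\beta_w(a_j-a_{j'})$, which gives the third item.\qed

\end{document}
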